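# Common belief of rationality without monotonicity: exact characterization and sharp ordinal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apt and Zvesper characterized true common belief of rationality in arbitrary games by transfinite elimination of strategies, provided rationality is monotonic. We remove this hypothesis and determine how long the elimination can take for the dominance rules. In compact continuous games, common knowledge of admissibility requires at most $\omega_1$ rounds. This bound is attained by a two-player polynomial game on a cube, whose outcome is not Borel. For pure strict dominance in Borel games on Euclidean spaces, the sharp bound is Moschovakis' ordinal $\kappa>\omega_1$. It is attained by a polynomial game whose outcome is not projective.

## 1. Previous results

The main theorem of Apt and Zvesper [1] concerns arbitrary games and *monotonic* optimality properties. It says that true common belief, or common knowledge, of rationality implies survival of transfinite iterated elimination, with equality in some model. They note that weak dominance is beyond their method. The strongest related results known to me are the following.

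* **General rationality notions.** Chen, Luo and Qu [2] treat rationalizability with general preferences in arbitrary games. Trost [3] gives sufficient conditions, including a monotonicity condition, under which iterating a choice rule characterizes common belief in that rule.
* **Weak dominance.** For finite games, Stalnaker [4], Bonanno and Tsakas [5], and Hillas and Samet [6] characterize common knowledge of specific dominance rules by deleting *profiles*. For pure weak dominance and belief, [5] obtains the procedure of Börgers [7].
* **Number of rounds.** More than $\omega$ rounds may be needed [8, 9]. In compact continuous games, $\omega$ rounds suffice for strict dominance [10, 11]. For never-best replies in bounded continuous games on Polish spaces, Arieli [12] proved that the sharp bound is $\omega_1$. For that rule, attaining the bound requires non-compactness.

Theorem 1 below assumes nothing about the game or the rationality notion. Its proof is elementary and combines the fixed-point method of [1] with Stalnaker's idea of deleting profiles. The main technical work is in Theorems 2 and 3. To my knowledge, Theorem 1 in this generality, the three $\omega_1$ entries of Theorem 2, and Theorem 3 are new.

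## 2. Definitions and results

A game has players $1,\dots,n$, nonempty strategy sets $H_i$, and payoffs $p_i:H\to\mathbb R$, where $H=\prod_iH_i$.

For a monotone operator $F$ on the subsets of a set, let $F^0$ be the whole set, let $F^{\alpha+1}=F(F^\alpha)$, and take intersections at limit ordinals. The stages decrease to the *outcome* $F^\infty$. By Tarski's theorem, this is the largest $X$ with $X\subseteq F(X)$. The *length* of $F$ is the least $\alpha$ with $F^\alpha=F^\infty$.

### 2.1 Arbitrary rules

A *rule* for player $i$ is any predicate $\varphi_i(a,A)$, where $a\in H_i$ and $\emptyset\ne A\subseteq H$. It says that $a$ is acceptable when $A$ is the set of profiles that $i$ considers possible. The rule is *self-aware* if $\varphi_i(a,A)$ implies $t_i=a$ for all $t\in A$.

A *belief model* consists of a nonempty set $\Omega$, a map $\sigma:\Omega\to H$, and nonempty sets $P_i(w)\subseteq\Omega$ such that $w'\in P_i(w)$ implies $P_i(w')=P_i(w)$. It is a *knowledge model* if also $w\in P_i(w)$ for all $i,w$. Put

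$$\Box E=\{w:\forall i\ P_i(w)\subseteq E\},\qquad \mathrm{RAT}=\{w:\forall i\ \varphi_i(\sigma_i(w),\sigma(P_i(w)))\},$$

$$R_0=\Omega,\qquad R_{m+1}=\mathrm{RAT}\cap\Box R_m,\qquad R_\infty=\bigcap_mR_m .$$

Thus $R_\infty$ is true common belief of rationality. In knowledge models it is common knowledge of rationality.

The setting of [1] is the special case

$$\varphi_i(a,A)=\psi_i\big(a,(\mathrm{pr}_1A,\dots,\mathrm{pr}_nA)\big).\tag{1}$$

There, $\psi_i(a,G)$ is *monotonic* if it is preserved when $G=(G_1,\dots,G_n)$ is enlarged. The operator of [1] is $T(G)_i=\{a\in G_i:\psi_i(a,G)\}$, and $T^\infty$ is the result of iterating it from $(H_1,\dots,H_n)$.

Call a nonempty $A\subseteq H$ *$i$-coherent* if $\varphi_i(t_i,A)$ holds for all $t\in A$. Define

$$B(X)=\{s\in H:\ \forall i\ \exists\ i\text{-coherent }A\subseteq X\text{ with }\varphi_i(s_i,A)\},$$

$$K(X)=\{s\in H:\ \forall i\ \exists\ i\text{-coherent }A\subseteq X\text{ with }s\in A\}.$$

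Both operators are monotone for all rules, and $K(X)\subseteq B(X)$.

**Theorem 1.** *Take any game and any rules. In (a)–(c), either $F=B$ and "model" means belief model, or $F=K$ and "model" means knowledge model.*

*(a) In every model, $\sigma(R_\infty)\subseteq F^\infty$.*

*(b) In every model, $\sigma(R_{m+1})\subseteq F^m$ for all finite $m$. For self-aware rules, $\sigma(R_m)\subseteq F^m$.*

*(c) In one model, $\sigma(R_\infty)=F^\infty$ and $\sigma(R_m)\supseteq F^m$ for all finite $m$.*

*(d) In case (1) with monotonic properties, $B^\infty=K^\infty=\prod_iT_i^\infty$.*

*(e) In case (1), let $\psi_i(a,G)$ be independent of $G_i$. Suppose $K^\infty\subseteq\prod_jT_j^\infty$ for all monotonic properties of the other players. Then $\psi_i$ is monotonic on tuples of nonempty sets.*

Part (d) recovers the characterization in [1]. Part (e) shows that one must replace $T$ in order to drop monotonicity.

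### 2.2 Dominance rules

A strategy $b$ *strictly dominates* $a$ on $Q\subseteq H_{-i}$ if $p_i(b,q)>p_i(a,q)$ for all $q\in Q$. It *weakly dominates* $a$ on $Q$ if $\geq$ holds throughout $Q$ and $>$ holds somewhere in $Q$. We let $b$ range either over $H_i$ (pure dominance) or over the Borel probability measures on $H_i$ (mixed dominance).

Each of these four notions gives a self-aware rule: $\varphi_i(a,A)$ holds iff $A=\{a\}\times Q$ and $a$ is undominated on $Q$. Write $X(s_i)=\{q:(s_i,q)\in X\}$. Then:

* $s\in B(X)$ iff each $s_i$ is undominated on some nonempty $Q\subseteq X(s_i)$;
* $s\in K(X)$ iff each $s_i$ is undominated on some $Q$ with $s_{-i}\in Q\subseteq X(s_i)$.

For weak dominance we also consider the profile deletion of [4–6]. Let $S(X)$ be obtained from $X$ by deleting $s$ whenever, for some $i$, some $b$ weakly dominates $s_i$ on $X(s_i)$ with strict inequality at $s_{-i}$.

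**Theorem 2.** *Among games with compact metric strategy sets and continuous payoffs, the maximal lengths are:*

| Dominance | Belief ($B$) | Knowledge ($K$) |
|---|---|---|
| strict, pure or mixed | $\omega$ | $\omega$ |
| weak, mixed | $\omega$ | $\omega_1$ |
| weak, pure | $\omega_1$ | $\omega_1$ |

*In the $\omega$ cases the outcome is compact, and in the $\omega_1$ cases it is analytic.*

*Each $\omega_1$ bound is attained by a symmetric two-player game with strategy set $[0,1]^4$ and polynomial payoffs. In that game, the outcome and its two projections are complete analytic, hence not Borel.*

*For weak dominance, $S^\infty=K^\infty$, and the assertions about $K$ also hold for $S$.*

This has two epistemic consequences for these polynomial games. First, by Theorem 1, some profile is compatible with every finite order of mutual knowledge (respectively, belief) of rationality, but in no model with common knowledge (respectively, true common belief). Second, [1] attains equality in a standard model, meaning $\Omega=H$ and $\sigma=\mathrm{id}$. Here that is impossible if $R_\infty$ must be a Borel event.

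The last theorem concerns pure strict dominance, the monotonic property $sd^g$ of [1]. Let $\mathcal R=(\mathbb R,+,\cdot,<,\mathbb N)$. Consider a first-order formula $\theta(\bar x,X)$ over $\mathcal R$, with parameters allowed, in which $X$ occurs only positively. It defines a monotone operator $\Theta(X)=\{\bar x:\theta(\bar x,X)\}$. Moschovakis' ordinal $\kappa$ is the supremum of the lengths of these operators [13]. It is larger than $\omega_1$.

**Theorem 3.** *For pure strict dominance, $B$ and $K$ have the same stages. Their length is at most $\kappa$ in every game with strategy sets $\mathbb R^{d_i}$ and Borel payoffs. Some symmetric two-player polynomial game on $\mathbb R^d$ has length exactly $\kappa$ and a non-projective outcome. In that game the stages are also those of $T$.*

Composing payoffs with $\arctan$ preserves pure dominance. Hence the analogue of Arieli's $\omega_1$ bound fails for pure strict dominance, even with bounded real-analytic payoffs.

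## 3. Proof of Theorem 1

Say that $A$ *supports $s$ for $i$* if $A$ is $i$-coherent and $\varphi_i(s_i,A)$ holds (when $F=B$), or if $A$ is $i$-coherent and $s\in A$ (when $F=K$). In both cases, an $i$-coherent set supports all its members, and support implies $\varphi_i(s_i,A)$.

**(a), (b).** Let $1\le m\le\infty$, with $\infty\pm1=\infty$. Since $\Box$ commutes with intersections, $R_{m+1}=\mathrm{RAT}\cap\Box R_m$ also holds for $m=\infty$.

Take $w\in R_{m+1}$ and put $A=\sigma(P_i(w))\subseteq\sigma(R_m)$. Every $w'\in P_i(w)$ lies in $\mathrm{RAT}$ and has $P_i(w')=P_i(w)$, so $A$ is $i$-coherent. It supports $\sigma(w)$, because $w\in\mathrm{RAT}$ and, in knowledge models, $w\in P_i(w)$. Hence

$$\sigma(R_{m+1})\subseteq F(\sigma(R_m)).$$

For self-aware rules this also holds at $m=0$, since $\varphi_i(a,A)$ already implies that $A$ is $i$-coherent. Tarski's theorem gives (a), and induction gives (b).

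**(c).** A state is a tuple $(s,(A_i,m_i)_i)$, with $s\in H$, satisfying these conditions:

* the *levels* $m_i$ are either all $\infty$, or are natural numbers differing pairwise by at most 1;
* if $m_i=0$, then $A_i=\{s\}$;
* if $m_i\geq1$, then $A_i\subseteq F^{m_i-1}$ and $A_i$ supports $s$ for $i$.

Let $\sigma$ return $s$. Let $P_i(w)$ consist of the states that have the same pair $(A_i,m_i)$ as $w$ and whose profile lies in $A_i$.

We claim that $\sigma(P_i(w))=A_i$. If $m_i=0$, the state $w$ itself is a witness. Otherwise take $t\in A_i\subseteq F^{m_i-1}$. Keep $(A_i,m_i)$ and give every $j\ne i$ the level $m_i-1$. If that level is 0, use $A_j=\{t\}$. If not, then $t\in F(F^{m_i-2})$ supplies a suitable $A_j$. This is a state in $P_i(w)$ with profile $t$, proving the claim.

We therefore have a belief model, and a knowledge model when $F=K$. Let $\Omega_m$ be the set of states with all levels at least $m$. The claim and the condition on levels give $\Omega_{m+1}\subseteq\mathrm{RAT}\cap\Box\Omega_m$. Hence $\Omega_m\subseteq R_m$ for finite $m$, and so also for $m=\infty$. Every $s\in F^m$ is the profile of a state with all levels equal to $m$. With (a), this proves (c).

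**(d).** Let $G$ be the tuple of projections of $B^\infty$. Monotonicity gives $G\subseteq T(G)$, so $B^\infty\subseteq Y:=\prod_iT_i^\infty$. If $Y$ is nonempty, it is $i$-coherent for every $i$. Thus $Y\subseteq K^\infty\subseteq B^\infty$.

**(e).** Suppose $\psi_i(a,G)$ holds and $G\subseteq G'$, with all components nonempty. For $j\ne i$, let $\psi_j(b,\cdot)$ mean $b\in G'_j$. Then $T_j^\infty=G'_j$. The set $\{a\}\times G_{-i}$ is coherent for every player, so it lies in $K^\infty$. Therefore $a\in T_i^\infty$. This gives $\psi_i(a,T^\infty)$, which is $\psi_i(a,G')$. ∎

## 4. Upper bounds in Theorem 2

### 4.1 The $\omega$ cases

These follow from standard arguments, included for completeness.

Being strictly undominated is preserved when $Q$ grows. So for strict dominance, in any game, $K(X)=X\cap B(X)$. The two operators therefore have the same stages $X^\alpha$, and these are product sets.

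Being strictly dominated on a fixed compact set is an open condition, so the stages are compact. Suppose $s\in X^\omega$ and $b$ strictly dominates $s_i$ on $X^\omega(s_i)$. The open set $\{q:p_i(b,q)>p_i(s_i,q)\}$ then contains some $X^m(s_i)$, by compactness. This contradicts $s\in X^{m+1}$, so the length is at most $\omega$.

Now suppose no mixture strictly dominates $a$ on a nonempty compact $Q$. By the minimax theorem, $a$ is a best reply to some probability measure $\mu$ on $Q$. By continuity, no mixture weakly dominates $a$ on $\operatorname{supp}\mu$. Conversely, strict dominance on $Q$ implies weak dominance on every nonempty subset of $Q$. So the operators $B$ for mixed weak and mixed strict dominance agree on compact sets, and have the same stages.

The game $p_i=-(s_i-s_{3-i}/2)^2$ on $[0,1]^2$ has stages $[0,2^{-m}]^2$ in all these cases. Thus $\omega$ is attained.

### 4.2 The $\omega_1$ cases

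The operator $S$ is monotone, and $K(X)\subseteq S(X)$. If $X\subseteq S(X)$, then for each $s\in X$ every $s_i$ is undominated on $X(s_i)$, so $X\subseteq K(X)$. Consequently

$$K^\alpha\subseteq S^\alpha\ \text{ for all }\alpha,\qquad K^\infty=S^\infty.\tag{2}$$

We use the boundedness theorem: a well-founded analytic relation on a Polish space has countable rank [14, Theorem 31.1]. The next lemma is a variant of classical results on inductive definitions [15]. Write $[a]$ for the range of a sequence $a$.

**Lemma 4.** *Let $F$ be a monotone operator on the subsets of a Polish space $H$. Assume:*

*(i) if $s\in F(X)$, then $s\in F([a])$ for some $a\in X^{\mathbb N}$;*

*(ii) $\{(s,a):s\in F([a])\}$ is analytic.*

*Then $F^\infty=F^{\omega_1}$, and this set is analytic.*

*Proof.* Write $a\to b$ if $[a]\subseteq F([b])$. This is an analytic relation on $H^{\mathbb N}$. If $a=a^0\to a^1\to\cdots$ is an infinite path, then $Y=\bigcup_k[a^k]$ satisfies $Y\subseteq F(Y)$. Hence $[a]\subseteq F^\infty$.

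Suppose no infinite path starts at $a$. On the analytic set of sequences reachable from $a$, the rank $\rho(b)=\sup\{\rho(c)+1:b\to c\}$ is defined, and it is countable by boundedness.

We show by induction on rank that $[b]\not\subseteq F^{\rho(b)+1}$. Otherwise, apply (i) to each term of $b$ and merge the resulting sequences. This gives $c$ with $b\to c$ and $[c]\subseteq F^{\rho(b)}\subseteq F^{\rho(c)+1}$, contrary to the induction hypothesis. In particular, $[a]\not\subseteq F^{\omega_1}$.

So both $s\in F^{\omega_1}$ and $s\in F^\infty$ are equivalent to the existence of an infinite path from $(s,s,\dots)$. That condition is analytic. ∎

To apply the lemma, let $N_{i,l}$ be the set of $(a,q)\in H_i\times H_{-i}^{\mathbb N}$ for which some $b$ satisfies

$$p_i(b,q_k)\ge p_i(a,q_k)\ \text{ for all }k,\qquad p_i(b,q_l)>p_i(a,q_l).$$

In both the pure and the mixed case, $b$ ranges over a compact metrizable space and $p_i$ is jointly continuous. So $N_{i,l}$ is a projection of a $\sigma$-compact set, and is Borel.

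By continuity, weak dominance on $Q$ is equivalent to weak dominance on any dense subset of $Q$. Thus $s\in F(X)$ iff for each $i$ there is $q\in X(s_i)^{\mathbb N}$ such that:

* for $F=B$: $(s_i,q)\notin\bigcup_lN_{i,l}$;
* for $F=K$: $q_0=s_{-i}$ and $(s_i,q)\notin\bigcup_lN_{i,l}$;
* for $F=S$: $q_0=s_{-i}$ and $(s_i,q)\notin N_{i,0}$.

These descriptions give (i) and (ii), which proves the upper bounds.

## 5. Lower bounds in Theorem 2

We encode trees in a piecewise affine directed graph, and then simulate the graph by games. Encoding symbolic computation in piecewise affine maps is a familiar idea; see Moore [16].

### 5.1 The graph

The vertex set is $Z=[0,1]^3$. The edge set $E$ consists of four copies of $[0,1]^3$, with coordinates $(r,q,c)$. Each edge $e$ has a source $e^-$, a target $e^+$ and a weight $g(e)$:

| Type | $e^-$ | $e^+$ | $g(e)$ |
|---|---|---|---|
| wait, $j\in\{0,1,2\}$ | $(\frac{j+r}3,\ q,\ \frac c2)$ | $(r,\ q,\ c)$ | $c$ |
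| record | $(\frac{1+r}3,\ q,\ 1)$ | $(r,\ \frac{1+r}3,\ c)$ | $q-\frac{1+r}3$ |

An edge is *valid* if $g(e)>0$. Paths use only valid edges. Let

$$V(X)=\{e^-:e\text{ valid},\ e^+\in X\}.$$

Then $V^\infty$ is the set of starting points of infinite paths.

Let $\mathcal T$ be the Polish space of trees on $\mathbb N$ that contain all sequences of length at most 1. We use three standard facts [14, §§2, 27]:

* The ill-founded trees form a complete analytic subset of $\mathcal T$.
* Well-founded trees have arbitrarily large countable ranks.
* A tree is well-founded iff the Kleene–Brouwer order $<_{KB}$ well-orders it. In this linear order on $\mathbb N^{<\mathbb N}$, proper extensions of a sequence are smaller than it.

**Lemma 5.** *There is a continuous map $\tau\mapsto z_\tau$ from $\mathcal T$ to $Z$ such that:*

*(i) $z_\tau\in V^\infty$ iff $\tau$ is ill-founded;*

*(ii) if $\tau$ is well-founded and its root has rank at least $\alpha$, then $z_\tau\in V^\alpha$;*

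*(iii) every edge with source $z_\tau$ is valid.*

*Proof.* For a finite word $v$ over $\{0,2\}$, let $J_v$ be the closed interval of numbers having a ternary expansion that begins with $v1$. These are the closures of the gaps of the Cantor set, so they are pairwise disjoint and ordered like $\mathbb Q$. Choose words $v(u)$, for $u\in\mathbb N^{<\mathbb N}$, such that $J_{v(u)}<J_{v(u')}$ iff $u<_{KB}u'$.

Fix an enumeration of $\mathbb N^{<\mathbb N}$ in which every sequence comes after its proper prefixes. List $\tau$ in that order as $u_0,u_1,\dots$. In base 3, put

$$y_k=0.\,1\,v(u_k)\,1\,v(u_{k+1})\,1\cdots,\qquad z_\tau=(y_0,1,1).$$

The map $\tau\mapsto z_\tau$ is continuous, and $y_l<y_k$ iff $u_l<_{KB}u_k$. Only record edges leave $z_\tau$, and their weight is $1-y_0>0$. This proves (iii).

No shift of the expansion of $y_0$ is a triadic rational. Hence, along any path from $z_\tau$, each edge shifts the first coordinate by one digit. A record edge can be used only when that coordinate is some $y_k$, and it strictly lowers the second coordinate to $y_k$. Valid wait edges preserve the second coordinate and double a positive third coordinate, so there is no infinite run of them.

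An infinite path from $z_\tau$ thus yields an infinite decreasing sequence among the $y_k$. So $\tau$ is ill-founded.

For the other direction, observe:

(∗) If $u_l$ is a child of $u_k$ and $y_k<q\le1$, there is a nonempty path from $(y_k,q,1)$ to $(y_l,y_k,1)$, and $y_l<y_k$.

Indeed, $l>k$, so $y_l$ arises from $y_k$ by $m+1$ shifts for some $m\ge0$. Take a record edge with $c=2^{-m}$, followed by $m$ wait edges.

By (∗), an infinite branch gives an infinite path, which completes (i). If $\tau$ is well-founded, (∗) and induction on $\alpha$ show that $(y_k,q,1)\in V^\alpha$ whenever $y_k<q\le 1$ and $u_k$ has rank at least $\alpha$. This gives (ii). ∎

Let $e_\tau$ be the wait edge with $j=0$ and target $z_\tau$. It depends continuously on $\tau$. In each game below we find strategies $a_\tau$, continuous in $\tau$, such that:

* **(I)** if $z_\tau\in V^\alpha$, then $(a_\tau,a_\tau)\in F^\alpha$;
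* **(II)** if $a_\tau$ occurs in a profile of $F^\infty$, then $z_\tau\in V^\infty$.

By Lemma 5, these properties imply $F^\alpha\ne F^\infty$ for every countable $\alpha$. They also reduce ill-foundedness continuously to $F^\infty$ and to each of its projections.

Both games are symmetric two-player games. The tables give the payoff of the row strategy.

### 5.2 Belief, pure weak dominance

The strategies are the *main* strategies $(e,j)\in E\times\{1,2\}$ and three auxiliary strategies $d_0,d_1,d_2$.

| | against $(f,k)$ | against an auxiliary strategy |
|---|---|---|
| $(e,j)$ | $-\lVert e^+-f^-\rVert^2$ | $-1$ |
| $d_0$ | $0$ | $0$ |
| $d_j$, $j=1,2$ | $1$ if $k=j$, and $-g(f)$ otherwise | $0$ |

Put $a_\tau=(e_\tau,1)$ and $M^\alpha=\{(e,j):e^+\in V^\alpha\}$.

Suppose $f$ is valid and $f^-=e^+$. Then $(e,j)$ is undominated on $\{(f,1),(f,2)\}$. It earns 0 at both points, main strategies and $d_0$ never earn more than 0, and each of $d_1,d_2$ earns a negative amount at one of the points. Hence $M^{\alpha+1}\times M^{\alpha+1}\subseteq B(M^\alpha\times M^\alpha)$. Induction gives $M^\alpha\times M^\alpha\subseteq B^\alpha$, and so (I).

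Conversely, let $(e,j)$ be undominated on a nonempty $Q$. Comparison with $d_0$ shows that every member of $Q$ is a main strategy $(f,k)$ with $f^-=e^+$. If none of these edges were valid, then for any $(f,k)\in Q$ the strategy $d_k$ would weakly dominate $(e,j)$ on $Q$.

So whenever $(e,j)$ occurs in $B^\infty$, some $(f,k)$ with $f$ valid and $f^-=e^+$ also occurs there. Iterating gives an infinite path from $e^+$. This proves (II).

### 5.3 Knowledge, pure and mixed weak dominance

For each *phase* $k\in\mathbb Z/3$ there are main strategies $(e,k)$, $e\in E$, and auxiliary strategies $c_k,d_k$. A strategy is *ahead of* a phase-$k$ strategy if it is a main strategy of phase $k+1$.

| | against $(f,k+1)$ | against anything else |
|---|---|---|
| $(e,k)$ | $-\lVert e^+-f^-\rVert^2$ | $-2$ |
| $c_k$ | $0$ | $-2$ |
| $d_k$ | $-g(f)$ | $-1$ |

Call $(f,k+1)$ a *successor* of $(e,k)$ if $f$ is valid and $f^-=e^+$. Two strategies are never ahead of each other. Put $a_\tau=(e_\tau,0)$ and $M^\alpha=\{(e,k):e^+\in V^\alpha\}$.

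**Claim A.** *Let $t$ be a successor of $a=(e,k)$. Let $t'$ either equal $t$ or not be ahead of $a$. Then no mixture weakly dominates $a$ on $\{t,t'\}$.*

Against $t$, the strategy $a$ earns 0 and no strategy earns more. The strategy $d_k$ and all strategies of other phases earn strictly less. A dominating mixture must therefore be concentrated on $c_k$ and the main strategies of phase $k$. If $t'\ne t$, all of these earn $-2$ against $t'$, as $a$ does. So no strict gain is possible.

**Claim B.** *Suppose no pure strategy weakly dominates $a=(e,k)$ on $Q$. Then $f^-=e^+$ for every $(f,k+1)\in Q$. If $Q$ contains a strategy not ahead of $a$, then $Q$ contains a successor of $a$.*

The first assertion follows by comparison with $c_k$. For the second, $d_k$ is strictly better than $a$ against strategies not ahead of $a$. So it must be strictly worse against some $(f,k+1)\in Q$, which means $g(f)>0$.

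*Proof of (I).* Let $Y^\alpha$ consist of:

* the profiles $(a,a)$ with $a\in M^\alpha$;
* the profiles $(a,t)$ and $(t,a)$, where $a$ is main and $t\in M^\alpha$ is a successor of $a$.

These sets decrease with $\alpha$. Take a profile in $Y^{\alpha+1}$ and either player, with own strategy $b$ and opposing strategy $b'$.

If $b'$ is a successor of $b$, use $Q=\{b'\}$. Otherwise $b\in M^{\alpha+1}$ and $b'$ is not ahead of $b$. Choose a successor $t\in M^\alpha$ of $b$ and use $Q=\{t,b'\}$.

In both cases $b'\in Q\subseteq Y^\alpha(b)$, and $b$ is undominated on $Q$ by Claim A. Hence $Y^{\alpha+1}\subseteq K(Y^\alpha)$. Induction gives $Y^\alpha\subseteq K^\alpha$, for both pure and mixed dominance.

*Proof of (II).* Call a main strategy *exposed* if it occurs in $K^\infty$ opposite a strategy that is not ahead of it. By Claim B, an exposed strategy $(e,k)$ also occurs in $K^\infty$ opposite one of its successors. That successor is itself exposed. Iterating gives $e^+\in V^\infty$.

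Now let $a_\tau$ occur in $K^\infty$. If it is exposed, we are done. Otherwise it occurs opposite some $(f,1)$, which is then exposed, so $f^+\in V^\infty$. Claim B gives $f^-=z_\tau$, and $f$ is valid by Lemma 5(iii). Hence $z_\tau\in V^\infty$.

### 5.4 Passing to a cube

Replace each auxiliary strategy by a cube of identical copies. The preceding arguments are unchanged. Each game now has strategy set $\Sigma=\{1,\dots,N\}\times[0,1]^3$, and the payoff of $(j,x)$ against $(k,y)$ is a polynomial $u_{jk}(x,y)$.

By Hermite interpolation, choose polynomials $h_j$ with $h_j(k)=\delta_{jk}$ and $h_j'(k)=0$ for $1\le j,k\le N$. On the strategy set $[1,N]\times[0,1]^3$, define the payoff of $(\xi,x)$ against $(\eta,y)$ to be

$$U=P-L\prod_{k=1}^N(\xi-k)^2,\qquad\text{where } P=\sum_{j,k}h_j(\xi)h_k(\eta)u_{jk}(x,y).$$

This extends the original game. Let $C$ bound $|\partial^2P/\partial\xi^2|$ on the domain, and choose $L>4^{N-1}C$.

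Let $j$ be an integer nearest to $\xi$. Since $\partial P/\partial\xi$ vanishes at $\xi=j$, replacing $\xi$ by $j$ changes $P$ by at most $C(\xi-j)^2$. It also removes a penalty of at least $L4^{1-N}(\xi-j)^2$. So every strategy outside $\Sigma$ is strictly dominated, against all opposing strategies, by its rounding.

Let $\tilde F$ be the operator of the extended game. Then $\tilde F(X)\subseteq\Sigma^2$ for every $X$. Any pure or mixed dominator can be rounded into $\Sigma$, so $\tilde F(X)=F(X)$ for $X\subseteq\Sigma^2$. Hence $\tilde F^\infty=F^\infty$, and $F^\alpha\subseteq\tilde F^\alpha$ by induction. Thus (I) and (II) persist.

Rescale $[1,N]$ to $[0,1]$. Together with Section 4, and (2) for $S$, this proves Theorem 2. ∎

## 6. Proof of Theorem 3

We use the following standard facts.

* The sets definable with parameters in $\mathcal R$ are exactly the projective sets [14, §37].
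* Some positive formula over $\mathcal R$ has length exactly $\kappa$ and a non-projective outcome. This follows, by complementation, from two results of [13, Chapters 2 and 5]. An acceptable structure such as $\mathcal R$ has an inductive relation that is not hyperelementary. A positive induction whose fixed point is not hyperelementary has length $\kappa$.
* Every semialgebraic set is a projection of the zero set of a real polynomial.

To see that $\kappa>\omega_1$, order the real codes of countable well-orders by order type and add a top element. For this projective relation $\prec$, the formula $\exists y\,(y\prec x\wedge X(y))$ has length $\omega_1+1$.

**Upper bound.** The stages of $B$ and $K$ agree by §4.1. The condition $s\in K(X)$ is expressed by the positive formula

$$X(s)\wedge\bigwedge_i\forall b\,\exists q\,\big(X(s_i,q)\wedge p_i(s_i,q)\ge p_i(b,q)\big).$$

Borel payoffs are definable in $\mathcal R$, so the length is at most $\kappa$.

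**Lower bound, step 1: a semialgebraic normal form.** We use the usual evaluation game for fixed-point formulas.

Fix $\theta(\bar x,X)$ whose operator $\Theta$ has length $\kappa$ and a non-projective outcome. We may assume that negations occur only at atoms, and that $X$ and $\mathbb N$ are applied only to variables.

A *position* is a subformula of $\theta$ together with an assignment of reals to all the variables of $\theta$. Numbering the subformulas makes positions points of some $\mathbb R^k$. A *root position for $\bar x$* has subformula $\theta$ and assigns $\bar x$ to its free variables.

Define $\Gamma(z,y,z')$, read "the challenge $y\in\mathbb R$ at $z$ can be answered by $z'$", as follows.

| Subformula at $z$ | Permitted answers $z'$ |
|---|---|
| polynomial equation or inequality, possibly negated | $z$ if it is true; none otherwise |
| $\chi_1\wedge\chi_2$ | $\chi_1$ if $y\le0$; $\chi_2$ if $y>0$ |
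| $\chi_1\vee\chi_2$ | either disjunct |
| $\forall v\,\chi$ | $\chi$, with $v:=y$ |
| $\exists v\,\chi$ | $\chi$, with any value of $v$ |
| $X(\bar v)$ | any root position for the value of $\bar v$ |
| $v\in\mathbb N$ | set $v:=v-1$ if $v\ge1$; $z$ if $v=0$; none otherwise |
| $v\notin\mathbb N$ | set $v:=v-1$ if $v\ge1$; none if $v=0$; $z$ otherwise |

Data not mentioned stay unchanged. Points of $\mathbb R^k$ that are not positions have no answers. The relation $\Gamma$ is semialgebraic. Put

$$W(D)=\{z:\forall y\,\exists z'\in D\ \Gamma(z,y,z')\}.$$

A position at a literal not involving $X$ lies in $W^\infty$ iff that literal is true. For the last two rows, this holds because the countdown ends after finitely many steps.

We claim that if $\bar x\in\Theta^\alpha$, then all root positions for $\bar x$ lie in $W^\alpha$. The zero and limit cases are immediate. Assume the claim for $\alpha$. Induction on subformulas, using $W^{\alpha+1}\subseteq W^\alpha$, shows that every position true under $X:=\Theta^\alpha$ lies in $W^{\alpha+1}$. This includes the root positions for members of $\Theta^{\alpha+1}$.

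Conversely, let $D$ be the set of $\bar x$ having some root position in $W^\infty$. Induction on subformulas shows that every position in $W^\infty$ is true under $X:=D$. Hence $D\subseteq\Theta(D)$, and so $D\subseteq\Theta^\infty$.

Let $z(\bar x)$ be the root position for $\bar x$ with all other variables 0. We have proved

$$\bar x\in\Theta^\alpha\Rightarrow z(\bar x)\in W^\alpha,\qquad \bar x\in\Theta^\infty\iff z(\bar x)\in W^\infty.\tag{3}$$

**Step 2: the game.** Choose a polynomial $h$ such that $\Gamma(z,y,z')$ holds iff $h(z,y,z',\bar w)=0$ for some real vector $\bar w$. A strategy is an arbitrary real vector

$$a=(z_a,y_a,z'_a,\bar w_a,\lambda_a).$$

Write $h_a=h(z_a,y_a,z'_a,\bar w_a)$. The payoff of $a$ against $b$ is the polynomial

$$u(a,b)=\lambda_a^2(y_a-y_b)^2-(1-\lambda_a)^2\big(\lVert z'_a-z_b\rVert^2+\lambda_b^2+h_b^2\big).$$

Call $b$ *proper* if $\lambda_b=h_b=0$. Suppose $\lambda_a=0$. Then $u(a,b)\le0$, with equality iff $b$ is proper and $z_b=z'_a$. We claim that such an $a$ is strictly undominated on $Q$ iff

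$$\text{for every }y\text{ there is a proper }b\in Q\text{ with }z_b=z'_a\text{ and }y_b=y.\tag{4}$$

If (4) holds and $a^*$ is any rival strategy, apply (4) with $y=y_{a^*}$. The resulting $b$ satisfies $u(a^*,b)\le0=u(a,b)$, so $a^*$ does not strictly dominate $a$.

If (4) fails at $y$, take $a^*$ with $\lambda_{a^*}=1$ and $y_{a^*}=y$. For every $b\in Q$,

$$u(a^*,b)=(y-y_b)^2\ge0\ge u(a,b).$$

The two inequalities cannot both be equalities, so $a^*$ strictly dominates $a$. This proves the claim.

By symmetry, $K^\alpha=G^\alpha\times G^\alpha$, where $G^{\alpha+1}$ consists of the members of $G^\alpha$ that are strictly undominated on $G^\alpha$. These are exactly the stages of $T$ for $sd^g$. By (4) and induction, for strategies with $\lambda_a=0$,

$$a\in G^\alpha\iff z'_a\in W^\alpha.$$

Let $a(\bar x)$ have $z'$-component $z(\bar x)$ and all other components 0. For each $\alpha<\kappa$, choose $\bar x\in\Theta^\alpha\setminus\Theta^\infty$. By (3), $a(\bar x)\in G^\alpha\setminus G^\infty$. So the length is exactly $\kappa$.

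Finally, $\Theta^\infty$ is the preimage of $K^\infty$ under the affine map $\bar x\mapsto(a(\bar x),a(\bar x))$. Hence $K^\infty$ is not projective. ∎
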